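\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate, hyperref, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\title[Second moment of primes in arithmetic progressions]
{The second moment of primes in arithmetic progressions: Small residue classes}
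\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variance of the primes in a given residue class $a$,
$$ \ssum{x/N<q\leq 2x/N \\ (q,a)=1} \Big(\psi(x;q,a)-\frac x{\vphi(q)}\Big)^2. $$
The Montgomery--Hooley theorem evaluates this variance on average over all classes, of which there are about $x/N$. We show that the same asymptotic holds on average over only the first $N^{3/2}(\log x)^{O(1)}$ classes. For $N$ up to a small power of $x$, we also obtain the conjectured asymptotic for almost every individual small $a$, and a lower bound of the conjectured order for every fixed $a$. We use the generalized Riemann hypothesis, a proof of which was recently announced.
\end{abstract}

\maketitle

\section{Introduction}

Little is known about the true size of the error term in the prime number theorem for progressions when the modulus is large and the residue class is kept fixed. With $\Lambda$ the von Mangoldt function, put
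$$ \psi^*(x;q,a):=\ssum{1\leq n\leq x,\ n\neq a \\ n\equiv a \bmod q}\Lambda(n), \qquad E(x;q,a):=\psi^*(x;q,a)-\frac x{\vphi(q)}. $$
Fiorilli~\cite{Fi} discovered that for certain $a$ the mean value of $E(x;q,a)$ over $q\leq x/N$ is negative. For $a=1$ it is close to $-\frac12\log N-C_0$, where
$$ C_0:=\frac12\Big(\log 2\pi+\gamma+\sum_p\frac{\log p}{p(p-1)}+1\Big). $$
Drappeau and Fiorilli~\cite{DF} followed this bias into the range $N\leq \e^{\delta\sqrt{\log x}}$. To know what a mean value says about individual progressions, one needs the variance
$$ M_2(x,N;a):=\ssum{x/N<q\leq 2x/N \\ (q,a)=1}E(x;q,a)^2. $$
Montgomery's conjecture, as corrected in~\cite{FGr}, asserts that $E(x;q,a)\ll x^\eps(x/q)^{1/2}$. More precisely, one expects $E(x;q,a)^2$ to be $x(\log q)/\vphi(q)$ on average, which leads to the prediction
\begin{equation}\label{eq:conj}
M_2(x,N;a)\sim \kappa(a)(\log 2)\,x\log\frac xN, \qquad \kappa(a):=\prod_{p\mid a}\Big(1-\frac1p\Big)\prod_{p\nmid a}\Big(1+\frac1{p(p-1)}\Big),
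\end{equation}
as $x,N\to\infty$. Up to logarithms, the trivial bound exceeds this by a factor $N$. The classical theorems in support of~\eqref{eq:conj} average over all residue classes. We show that a very short average over small $a$ is enough.

We use the generalized Riemann hypothesis for Dirichlet $L$-functions (GRH). A proof was announced by Alp\"oge~\cite{Al} in November 2026, and a written account has been given by Liu~\cite{Liu}. Granted that work, our results are unconditional. Since it is so recent, we keep GRH visible as a hypothesis.

\begin{theorem}\label{thm:main}
Assume GRH. There is an absolute constant $B$ such that, uniformly for $N\geq2$ and $N^{3/2}\leq A\leq x/(10N)$,
\begin{multline}\label{eq:main}
\frac1{(\log 2)Ax}\sum_{1\leq a\leq A}M_2(x,N;a)=\log\frac xN+1+\frac{\log 2}2-2C_0 \\
+O\Big(\frac{\log x}N+\frac1{N^{1/3}}+\frac{N^{3/4}}{A^{1/2}}(\log x)^B\Big).
\end{multline}
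\end{theorem}

In particular, if $N^{3/2}(\log x)^{2B}\leq A\leq x/(10N)$ and $\lambda\geq1$, then the square-root bound
$$ |E(x;q,a)|\leq \lambda\Big(\frac{x\log x}q\Big)^{1/2} $$
holds for all but a proportion $O(\lambda^{-2})$ of the coprime pairs $(q,a)$ with $x/N<q\leq 2x/N$ and $1\leq a\leq A$. The moduli may be as small as $x^{3/5+\eps}$. In the range of~\cite{DF} the average involves only $\e^{O(\sqrt{\log x})}$ classes, and in that of~\cite{Fi} only a power of $\log x$.

For comparison, we recall the theorem of Montgomery~\cite{Mo} and Hooley~\cite{Ho}, with the error term of Goldston and Vaughan. Here $\psi(x;q,a)$ is the usual sum, which includes $n=a$.

\begin{theorem}[\cite{GV}]\label{thm:MH}
Assume GRH. For $1\leq Q\leq x$ and $\eps>0$,
$$ \sum_{q\leq Q}\ssum{1\leq a\leq q \\ (a,q)=1}\Big(\psi(x;q,a)-\frac x{\vphi(q)}\Big)^2=Qx(\log Q-2C_0)+O_\eps\big(Q^2(x/Q)^{1/4+\eps}+x^{3/2+\eps}\big). $$
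\end{theorem}

Thus the first $A$ classes carry their fair share of the variance, including the secondary term. Theorem~\ref{thm:MH} by itself gives no nontrivial information on these classes when $A\leq x/N^2$.

We now turn to individual residue classes.

\begin{theorem}\label{thm:indiv}
Assume GRH, and let $B$ be a large enough absolute constant.
\begin{enumerate}[(i)]
\item Fix $a\in\Z\setminus\{0\}$ and $\eps>0$. If $N\leq x^{1/6}$ and $N$ is large enough in terms of $a$ and $\eps$, then
$$ M_2(x,N;a)\geq \kappa(a)(\log 2)\,x\,\big((\tfrac12-\eps)\log x-3\log N\big). $$
\item Uniformly for $(\log x)^2\leq N\leq x^{1/15}$ and $N^9(\log x)^B\leq A\leq x/(10N)$, we have as $x\to\infty$
$$ \sum_{1\leq a\leq A}\Big|M_2(x,N;a)-\kappa(a)(\log 2)\,x\log\frac xN\Big|=o(Ax\log x). $$
\end{enumerate}
\end{theorem}

Since $1/\kappa(a)\leq a/\vphi(a)$ is bounded on average, part~(ii) shows that~\eqref{eq:conj} holds for all but $o(A)$ of the classes $1\leq a\leq A$. Part~(i) gives half of~\eqref{eq:conj} as a lower bound for every fixed $a$, when $N\to\infty$ and $N=x^{o(1)}$. For $a=1$, the quadratic mean of $E(x;q,1)$ is therefore $\gg(N\log x)^{1/2}$. The bias found in~\cite{Fi,DF} is what remains after much larger fluctuations have cancelled.

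We do not prove~\eqref{eq:conj}, or an upper bound of that order, for any prescribed $a$. For $N$ a power of $x$, such a bound would give the Elliott--Halberstam estimate with a power saving for that class and those moduli. We do not expect the exponents $3/2$ and $9$ to be optimal.

The idea behind Theorem~\ref{thm:main} is as follows. Two primes in the same progression have the form $n=qr+a$ and $n'=q(r+h)+a$. Following Hooley, we switch to the modulus $h$. The condition that $a$ be small then says that $n'/n$ is very close to $1+h/r$, which can be detected by the characters $n^{it}$ at no cost under GRH. For given $h$, the neighbourhoods of the fractions $1+h/r$ are disjoint. Plancherel's formula therefore gives square-root cancellation in the sum over $r$, and the $N^2$ pairs $(h,r)$ cost only $N^{3/2}$.

\begin{remark}
The average over the \emph{moduli} in Theorem~\ref{thm:MH} has been thinned by Friedlander and Goldston~\cite{FG}, Br\"udern and Wooley~\cite{BW}, and Baker and Freiberg~\cite{BF}; see~\cite{Ha} for general sequences. These works keep all residue classes, and we know of no earlier asymptotic for the variance over a short range of classes. Divisor switching followed by Mellin inversion is also used in the asymptotic large sieve~\cite{CIS}. The proof of Theorem~\ref{thm:indiv} combines Theorem~\ref{thm:main} with two known techniques: the lower bound method of Goldston~\cite{Go} and Friedlander--Goldston~\cite{FG}, and the short-interval circle method of Kaczorowski, Perelli and Pintz~\cite{KPP} (see also~\cite{MRT}). In a fixed class, the recent determinant method of OpenAI, as developed in~\cite{Li,Hu}, detects primes to almost all moduli of size $x^{1-o(1)}$. It saves powers of $\log x$ and does not give the variance.
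\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Throughout, we write $Q:=x/N$, $\cL:=\log x$ and $\kappa:=\kappa(1)$. Exponents written $O(1)$ are absolute. We denote by $\Var g$ the sum of the supremum norm and the total variation of $g$.

\subsection{Consequences of the generalized Riemann hypothesis}

For a character $\chi$ of modulus at most $x$, define a measure $\nu_\chi$ on $[1,x]$ by
$$ \int g\dd\nu_\chi:=\sum_{n\leq x}\Lambda(n)\chi(n)g(n)-\1_{\chi=\chi_0}\int_1^x g(u)\dd u, $$
where $\chi_0$ is the principal character. We write $\nu$ when the modulus is $1$. Uniformly for $1\leq y\leq x$ and $t\in\R$, GRH gives the standard bound
\begin{equation}\label{eq:GRH}
\int_{[1,y]}u^{it}\dd\nu_\chi(u)\ll \sqrt x\,\log^3(x+|t|).
\end{equation}
Indeed, apply Perron's formula with height $\asymp x$ and move to the line $\Re s=\frac12+\frac1\cL$, on which $(L'/L)(s-it,\chi)\ll\cL\log(x+|t|)$. The case $t=0$ and partial summation yield
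\begin{equation}\label{eq:var}
\int g\dd\nu_\chi\ll \sqrt x\,\cL^3\Var g.
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $g$ be a smooth, compactly supported function which vanishes outside a set of measure $m$, and let $1\leq U_1,U_2\leq x^{O(1)}$.
\begin{enumerate}[(i)]
\item If $g$ is defined on $\R$, with $g\ll1$ and $g'\ll U_1$, then
$$ \int g(\log u)\dd\nu_\chi(u)\ll (xmU_1)^{1/2}\cL^3. $$
\item If $g$ is defined on $\R^2$, with $\partial_1^i\partial_2^jg\ll U_1^iU_2^j$ for $i,j\in\{0,1\}$, then
$$ \iint g\Big(\log u,\log\frac vu\Big)\dd\nu_\chi(u)\dd\nu_{\bar\chi}(v)\ll x(mU_1U_2)^{1/2}\cL^6. $$
\end{enumerate}
\end{lemma}

\begin{proof}
We prove~(ii); the proof of~(i) is the same with one variable. By Fourier inversion,
$$ g\Big(\log u,\log\frac vu\Big)=\iint \widehat g(t_1,t_2)\,u^{i(t_1-t_2)}v^{it_2}\dd t_1\dd t_2. $$
By~\eqref{eq:GRH}, the integral to be estimated is
$$ \ll x\iint|\widehat g(t_1,t_2)|\log^6(x+|t_1|+|t_2|)\dd t_1\dd t_2. $$
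Put $\omega:=(1+t_1^2/U_1^2)(1+t_2^2/U_2^2)$. Plancherel's formula gives $\iint|\widehat g|^2\omega\ll m$, while $\iint\omega^{-1}\log^{12}(x+|t_1|+|t_2|)\ll U_1U_2\cL^{12}$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Smoothing and opening the square}

Let $N^{3/2}\leq A\leq Q/10$, and put
$$ \Delta:=\tfrac14N^{3/4}A^{-1/2}, \qquad \cE:=\big(xN^{3/2}\Delta^{-1}+AN\sqrt x\big)\cL^{O(1)}. $$
Since $N/\sqrt x=(N/Q)^{1/2}\ll\Delta$, we have
\begin{equation}\label{eq:E}
\cE\ll\Delta Ax\cL^{O(1)}.
\end{equation}
We consider weights $F(q,a):=W(q/Q)w(a/A)$, where $W$ and $w$ are smooth functions with values in $[0,1]$, supported in $[\frac12,3]$ and $[-1,2]$ respectively. We require that each $f\in\{W,w\}$ satisfy
$$ \|f^{(j)}\|_\infty\ll\Delta^{-j}, \qquad \|f^{(j)}\|_1\ll\Delta^{1-j} \qquad (j=1,2). $$
Our aim is to evaluate
$$ \cM(F):=\sum_{(q,a)=1}F(q,a)E(x;q,a)^2. $$
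For real $(q,a)$ in the support of $F$, we have $qr+a\asymp Qr$ for all $r\geq1$, and
$$ R=R(q,a):=\lfloor(x-a)/q\rfloor\leq3N. $$
When $q$ and $a$ are integers, $\psi^*(x;q,a)=\sum_{1\leq r\leq R}\Lambda(qr+a)$. In this section, $r$ and $h$ always run over positive integers up to $3N$.

If $a\neq0$ and $(q,a)>1$, then $\psi^*(x;q,a)$ only counts powers $n$ of primes dividing $a$, and each such $n$ occurs for at most $\tau(n-a)$ moduli. Also, $\psi^*(x;q,0)\leq\cL$. Hence
$$ \sum_{(q,a)>1}F(q,a)\psi^*(x;q,a)\ll Ax^{o(1)}+Q\cL. $$
Both $\psi^*(x;q,a)$ and $x/\vphi(q)$ are $O(N\cL)$. On opening the square, we may therefore drop the coprimality condition in the terms which contain $\psi^*$. This gives
\begin{equation}\label{eq:decomp}
\cM(F)=T_1+2T_2-2T_3+T_4+O(\cE),
\end{equation}
where
\begin{align*}
T_1&:=\sum_{q,a}F(q,a)\sum_{r\leq R}\Lambda(qr+a)^2, \\
T_2&:=\sum_{q,a}F(q,a)\sum_{r+h\leq R}\Lambda(qr+a)\Lambda(q(r+h)+a), \\
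T_3&:=\sum_{q,a}F(q,a)\frac x{\vphi(q)}\sum_{r\leq R}\Lambda(qr+a), \qquad T_4:=\sum_{(q,a)=1}F(q,a)\frac{x^2}{\vphi(q)^2}.
\end{align*}

\subsection{The sums involving at most one prime}

\begin{lemma}\label{lem:easy}
We have
\begin{align*}
T_1&=\iint F(q,a)\sum_{r\leq R}\log(qr+a)\dd q\dd a+O(\cE), \\
T_3&=\kappa\iint F(q,a)\frac xq R\dd q\dd a+O(\cE), \qquad T_4=\kappa\iint F(q,a)\frac{x^2}{q^2}\dd q\dd a+O(\cE).
\end{align*}
\end{lemma}

\begin{proof}
We will use the elementary estimate
\begin{equation}\label{eq:rho}
\rho(y):=\sum_{q\leq y}\frac q{\vphi(q)}-\kappa y\ll\log 2y \qquad (y\geq1).
\end{equation}
By M\"obius inversion, $\sum_{(a,q)=1}w(a/A)=\frac{\vphi(q)}q\int w(a/A)\dd a+O(\tau(q))$. We insert this in $T_4$ and sum over $q$ by~\eqref{eq:rho}. The total error is $\ll(Q+A)N^2\cL^3\ll\cE$.

Next, we write
$$ T_1=\sum_r\sum_{n\leq x}\Lambda(n)^2\sum_qF(q,n-qr). $$
The innermost sum is $H_r(n)+O(1)$, where
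$$ H_r(u):=\int F(q,u-qr)\dd q=\frac1r\int F\Big(\frac{u-a}r,a\Big)\dd a. $$
The second expression shows that $\Var H_r\ll A/r$. For $y\leq x$ we have $\sum_{n\leq y}\Lambda(n)^2=\int_1^y\log u\dd u+O(\sqrt x\cL^4)$. Therefore
$$ T_1=\sum_r\int_1^xH_r(u)\log u\dd u+O(xN\cL+A\sqrt x\cL^5), $$
which is the claimed formula after the substitution $u=qr+a$.

Finally, put $F_1(q,a):=(x/q)F(q,a)$, so that
$$ T_3=\sum_r\sum_{n\leq x}\Lambda(n)G_r(n), \qquad G_r(u):=\sum_q\frac q{\vphi(q)}F_1(q,u-qr). $$
By partial summation $G_r=G_r^\sharp+G_r^\flat$, where
$$ G_r^\sharp(u):=\kappa\int F_1(q,u-qr)\dd q, \qquad G_r^\flat(u):=-\int\rho(q)\frac{\rm d}{{\rm d}q}\big[F_1(q,u-qr)\big]\dd q. $$
As above, $\Var G_r^\sharp\ll NA/r$, so that $\sum_r\int G_r^\sharp\dd\nu\ll AN\sqrt x\cL^4$ by~\eqref{eq:var}. The function $G_r^\flat$ is supported on $u\asymp Qr\ll x$, and satisfies
$$ G_r^\flat\ll N\cL, \qquad (G_r^\flat)'\ll N\cL/(\Delta A). $$
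Lemma~\ref{lem:mellin}(i), with $m\ll1$ and $U_1=x/(\Delta A)$, gives
$$ \sum_r\int G_r^\flat\dd\nu\ll xN^2(\Delta A)^{-1/2}\cL^4\ll\cE, $$
since $A\geq N$. We are left with
$$ \sum_r\int_1^xG_r(u)\dd u=\int\sum_q\frac q{\vphi(q)}F_1(q,a)R(q,a)\dd a. $$
For each $a$, the function $q\mapsto F_1(q,a)R(q,a)$ has variation $O(N^2)$. By~\eqref{eq:rho}, the last expression is $\kappa\iint F_1R\dd q\dd a+O(AN^2\cL)$, and this error is again $O(\cE)$.
\end{proof}

\subsection{Pairs of primes}

The next lemma is the main step.

\begin{lemma}\label{lem:T2}
We have
$$ T_2=\iint F(q,a)\sum_{h\leq R}(R-h)\frac h{\vphi(h)}\dd q\dd a+O(\cE). $$
\end{lemma}

\begin{proof}
For given $h$ and $r$, we make the linear change of variables
$$ u=qr+a,\quad v=q(r+h)+a, \qquad\text{that is,}\qquad q=\frac{v-u}h,\quad a=u-rq, $$
and we put $G_{h,r}(u,v):=F(q,a)$. Note that ${\rm d}u\dd v=h\dd q\dd a$. Integer points $(q,a)$ correspond bijectively to integer points $(u,v)$ with $u\equiv v\bmod h$. We detect this congruence by characters. The prime powers not coprime to $h$ contribute $O(N^2\cL^4)$ in total, so
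$$ T_2=\sum_{h,r}\frac1{\vphi(h)}\sum_{\chi\bmod h}\ \sum_{n,n'\leq x}\Lambda(n)\chi(n)\Lambda(n')\bar\chi(n')G_{h,r}(n,n')+O(\cE). $$
In each of the variables $n$ and $n'$, the sum is an integral against $\1_{\chi=\chi_0}\1_{[1,x]}\dd u+{\rm d}\nu_\chi$. There are three kinds of terms.

The product of the two Lebesgue measures contributes
$$ \sum_{h,r}\frac h{\vphi(h)}\iint F(q,a)\1_{r+h\leq R}\dd q\dd a, $$
which is the claimed main term.

The mixed terms occur only for $\chi=\chi_0$. The function
$$ u\longmapsto\int_1^xG_{h,r}(u,v)\dd v=\frac hr\int F\Big(\frac{u-a}r,a\Big)\1_{(r+h)u-ha\leq rx}\dd a $$
has supremum and total variation $O(hA/r)$, since for each $a$ the integrand has variation $O(1)$. The same bound holds with the roles of $u$ and $v$ exchanged. By~\eqref{eq:var}, the mixed terms contribute
$$ \ll\sum_{h,r}\frac h{\vphi(h)}\frac Ar\sqrt x\cL^3\ll AN\sqrt x\cL^4. $$

It remains to treat the product $\nu_\chi\times\nu_{\bar\chi}$. We claim that for each $h$, each $\chi\bmod h$, and each $1\leq R_0\leq 3N$,
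\begin{equation}\label{eq:key}
\iint\sum_{R_0\leq r<2R_0}G_{h,r}(u,v)\dd\nu_\chi(u)\dd\nu_{\bar\chi}(v)\ll xR_0^{1/2}\Delta^{-1}\cL^6.
\end{equation}
Averaging over $\chi$, and summing over $h$ and dyadic $R_0$, then gives $O(xN^{3/2}\Delta^{-1}\cL^6)$, as required.

To prove~\eqref{eq:key}, we apply Lemma~\ref{lem:mellin}(ii) to
$$ g(s,\sigma):=\sum_{R_0\leq r<2R_0}G_{h,r}(\e^s,\e^{s+\sigma}). $$
The terms of this sum have disjoint supports. Indeed, $(u,v)$ determines $q$, and when $q\geq Q/2>3A$ at most one $r$ satisfies $-A\leq u-rq\leq2A$. Put
$$ U:=\frac{QR_0(R_0+h)}{hA}\geq1. $$
On the support of each term we have $u\asymp QR_0$ and $v\asymp Q(R_0+h)$. Since ${\rm d}s\dd\sigma=h\dd q\dd a/(uv)$, each support has measure $O(1/U)$. We may thus take $m\ll R_0/U$.

In the coordinates $(q,a)$, we have
$$ \partial_s=q\,\partial_q+a\,\partial_a, \qquad \partial_\sigma=\frac vh(\partial_q-r\,\partial_a). $$
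On the support of $F$ we have $q\ll Q$ and $a\ll A$, so $\partial_s$ only costs a factor $\Delta^{-1}$. This is where we use that the classes $a$ are small. The derivative $\partial_\sigma$ costs $(v/h)R_0/(\Delta A)\ll U/\Delta$. Since $\partial_sv=v$, we obtain
$$ \partial_s^i\partial_\sigma^jg\ll\Delta^{-i}(U/\Delta)^j \qquad (i,j\in\{0,1\}). $$
With $U_1=1/\Delta$ and $U_2=U/\Delta$, we have $mU_1U_2\ll R_0/\Delta^2$, and~\eqref{eq:key} follows.
\end{proof}

\subsection{Collecting the main terms}

We need the following classical mean value (compare~\cite{Ho,GV}).

\begin{lemma}\label{lem:mult}
For $R\geq1$, we have
$$ 2\sum_{h\leq R}(R-h)\frac h{\vphi(h)}=\kappa R^2-R(\log R+2C_0-2)+O(R^{2/3}). $$
\end{lemma}

\begin{proof}
The left-hand side equals
$$ \frac1{2\pi i}\int_{(2)}\zeta(s)\zeta(s+1)Z(s)\frac{2R^{s+1}}{s(s+1)}\dd s, \qquad Z(s):=\prod_p\Big(1+\frac{p^{-s}-p^{-2s}}{p(p-1)}\Big). $$
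The product converges absolutely for $\Re s>-\frac12$. We have $\zeta(2)Z(1)=\kappa$, $Z(0)=1$ and $Z'(0)=\sum_p\frac{\log p}{p(p-1)}$. We move to the line $\Re s=-\frac13$, on which $\zeta(s)\zeta(s+1)\ll|s|^{6/7}$ under the Riemann hypothesis. The pole at $s=1$ contributes $\kappa R^2$. Since $\zeta(0)=-\frac12$ and $(\zeta'/\zeta)(0)=\log2\pi$, the double pole at $s=0$ contributes $-R(\log R+\log2\pi+\gamma+Z'(0)-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $y:=x/q$, so that $y\asymp N$ and $R=y+O(1)$ on the support of $F$. By~\eqref{eq:decomp} and Lemmas~\ref{lem:easy} and~\ref{lem:T2}, we have $\cM(F)=\iint F\mathcal H\dd q\dd a+O(\cE)$, where
$$ \mathcal H:=\sum_{r\leq R}\log(qr+a)+2\sum_{h\leq R}(R-h)\frac h{\vphi(h)}-2\kappa yR+\kappa y^2. $$
By Stirling's formula, the first sum is $R(\log q+\log R-1)+O(\cL)$, with $0\log0=0$. Lemma~\ref{lem:mult} then gives
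\begin{align*}
\mathcal H&=R(\log q+1-2C_0)+\kappa(R-y)^2+O(\cL+N^{2/3}) \\
&=\frac xq(\log q+1-2C_0)+O(\cL+N^{2/3}).
\end{align*}
Choose weights $F^-$ and $F^+$ of the above type with
$$ F^-\leq\1_{(Q,2Q]\times(0,A]}\leq F^+, \qquad \iint(F^+-F^-)\dd q\dd a\ll\Delta AQ. $$
The sum in~\eqref{eq:main} lies between $\cM(F^-)$ and $\cM(F^+)$. By~\eqref{eq:E}, it equals
$$ Ax\int_Q^{2Q}(\log q+1-2C_0)\frac{{\rm d}q}q+O\big(AQ(\cL+N^{2/3})+\Delta Ax\cL^{O(1)}\big). $$
The integral is $(\log2)(\log Q+\frac12\log2+1-2C_0)$, which proves~\eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:indiv}}

We prove two lower bounds for $M_2(x,N;a)$. The first gives part~(i). The second is asymptotically sharp for almost all $a$, and Theorem~\ref{thm:main} then supplies the matching upper bound.

Fix $0<\eps<\frac1{40}$, on which implied constants may now depend. We put
$$ D_0:=Nx^\eps, \qquad D:=x^{1/2-\eps}N^{-2}, \qquad \cE_1:=x^{1-\eps/2}N^{-2}, $$
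and we assume that $D_0\leq D$ and $0<|a|\leq Q/10$. Note that $Q/D_0=D\sqrt x=x^{-\eps/2}\cE_1$. Let $\cR$ be the set of positive integers $r\leq2N$ coprime to $a$. For $1\leq r\leq 2N$, let
$$ I_r:=\{q\in\R:\ Q<q\leq2Q,\ qr+a\leq x\}. $$
The length of an interval $I$ is denoted by $|I|$.

We have $\1_{(n,a)=1}n/\vphi(n)=\sum_{k\mid n}\beta_k$, where $\beta$ is multiplicative and supported on squarefree integers, with $\beta_p=-1$ for $p\mid a$ and $\beta_p=1/(p-1)$ otherwise. Since $\sum_k\beta_k/k=\kappa(a)$, it follows that
$$ \ssum{r\leq y\\ (r,a)=1}\frac r{\vphi(r)}=\kappa(a)y+O\big(\tau(|a|)\log(2+y)\big). $$
Taking $y=(x-a)/q$ and integrating over $Q<q\leq2Q$, we obtain
\begin{equation}\label{eq:Sigma}
\Sigma(a):=\sum_{r\in\cR}\frac r{\vphi(r)}|I_r|=\kappa(a)(\log2)x+O\big(Q\tau(|a|)\log N\big).
\end{equation}
We also have the uniform bound $\Sigma(a)\ll x$.

\subsection{Truncated Ramanujan expansions}

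With $c_d$ the Ramanujan sum, we use the approximants of~\cite{HB,Go},
$$ \xi_d(n):=\frac{\mu(d)}{\vphi(d)}c_d(n), \qquad \Lambda_{D'}(n):=\sum_{d\leq D'}\xi_d(n), $$
and we put $\Lambda_\infty:=\Lambda$. For $D'\leq D$, we may write $\Lambda_{D'}(n)=\sum_{k\mid n,\,k\leq D'}\lambda_k$ with $\lambda_k\ll\cL^2$. We also note the identity
\begin{equation}\label{eq:Pm}
P_m(n):=\sum_{d\mid m}\xi_d(n)=\frac m{\vphi(m)}\1_{(n,m)=1}.
\end{equation}

\begin{lemma}\label{lem:corr}
Let $r,r'\in\cR$ and $D',D''\in\{D_0,D,\infty\}$.
\begin{enumerate}[(i)]
\item If $r\neq r'$, there is a number $\mathfrak S$ depending only on $a,r,r'$ such that, unless $D'=D''=\infty$,
$$ \sum_{q\in I_r\cap I_{r'}}\Lambda_{D'}(qr+a)\Lambda_{D''}(qr'+a)=\mathfrak S\,|I_r\cap I_{r'}|+O(\cE_1). $$
\item For every interval $I\subset I_r$,
$$ \ssum{q\in I\\ (q,a)=1}\frac q{\vphi(q)}(\Lambda_{D'}-\Lambda_{D_0})(qr+a)\ll\cE_1. $$
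\item If $(f,\ell)$ is either $(\Lambda_{D_0},\log D_0)$ or $(\Lambda_D-\Lambda_{D_0},\log(D/D_0))$, then
$$ \sum_{q\in I_r}f(qr+a)^2\leq(\ell+O(1))\frac r{\vphi(r)}|I_r|+O(\cE_1). $$
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $I\subset I_r$, a modulus $k\leq2Q$ and any integer $c$, we have
\begin{equation}\label{eq:AP}
\ssum{q\in I\\ q\equiv c\bmod k}\Lambda_{D'}(qr+a)=\frac{|I|}k\ssum{d\mid kr\\ d\leq D'}\xi_d(cr+a)+O(\sqrt x\cL^3).
\end{equation}
For $D'=\infty$ this is the prime number theorem modulo $kr$ under GRH, by~\eqref{eq:Pm}. For finite $D'$, the divisor sum expression shows that we may replace $\Lambda_{D'}$ by its mean value on the class $cr+a\bmod kr$, with error $O(D\cL^2)$. The mean value of $\xi_d$ on this class vanishes unless $d\mid kr$.

Let $\E$ denote the mean value of a periodic function of $q\in\Z$. The main term in~\eqref{eq:AP} is $|I|\sum_{d\leq D'}\E[\xi_d(qr+a)\1_{q\equiv c\bmod k}]$. Suppose that $D''$ is finite, as we may by symmetry, and expand $\Lambda_{D''}(qr'+a)$ as a divisor sum. Since $(r',a)=1$, the condition $k\mid qr'+a$ holds on at most one class modulo $k$. For $I=I_r\cap I_{r'}$, and also when $r=r'$, we deduce that
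\begin{equation}\label{eq:corr}
\sum_{q\in I}\Lambda_{D'}(qr+a)\Lambda_{D''}(qr'+a)=|I|\sum_{d\leq D'}\sum_{d'\leq D''}\fs(d,d')+O(\cE_1),
\end{equation}
where $\fs(d,d'):=\E[\xi_d(qr+a)\xi_{d'}(qr'+a)]$. The function $\fs$ is supported on squarefree $d,d'$, and factors over primes by the Chinese remainder theorem.

(i) Put $\mathfrak d:=|arr'(r-r')|$. If $p\nmid\mathfrak d$, then $\fs(p,1)=\fs(1,p)=0$ and $\fs(p,p)=-1/(p-1)^2$. If $p\mid\mathfrak d$, each of these three numbers is at most $1/(p-1)$ in absolute value, because $(rr',a)=1$. Thus
$$ \sum_{[d,d']>D_0}|\fs(d,d')|\leq\sum_{k>D_0}\frac{\mu(k)^23^{\omega(k)}(k,\mathfrak d)}{\vphi(k)^2}\ll\frac{x^{o(1)}}{D_0}. $$
The claim follows from~\eqref{eq:corr}, with $\mathfrak S:=\sum_{d,d'}\fs(d,d')$.

(ii) We expand the weight as $\sum_{k\mid q}\beta_k$ and apply~\eqref{eq:AP} with $c=0$. Since $\sum_{k\leq2Q}|\beta_k|\ll x^{o(1)}$, the error terms are acceptable. In the main term, only $d\mid kr$ with $d>D_0$ remain. For such $d$ we have $(d,a)\leq k$, so
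$$ |\xi_d(a)|=\frac{\mu(d)^2}{\vphi(d/(d,a))}\ll\frac{k\,x^{o(1)}}{D_0}. $$
The main term is therefore $\ll x^{o(1)}Q/D_0\ll\cE_1$.

(iii) In both cases $f=\sum_{d\in\mathcal D}\xi_d$, where $\mathcal D$ is a set of squarefree integers with $\sum_{d\in\mathcal D}1/\vphi(d)=\ell+O(1)$. Write $d=d_1d_2$ with $(d_1,r)=1$ and $d_2\mid r$. Then $\xi_d(qr+a)=\xi_{d_1}(qr+a)/\vphi(d_2)$. The functions $q\mapsto\xi_{d_1}(qr+a)$ are orthogonal, with mean square $1/\vphi(d_1)$. Hence
$$ \E[f(qr+a)^2]=\sum_{(d_1,r)=1}\frac1{\vphi(d_1)}\Big(\ssum{d_2\mid r\\ d_1d_2\in\mathcal D}\frac1{\vphi(d_2)}\Big)^2\leq\frac r{\vphi(r)}\sum_{d\in\mathcal D}\frac1{\vphi(d)}, $$
and we conclude by~\eqref{eq:corr} with $r=r'$.
\end{proof}

\subsection{Two lower bounds}

Put $b:=\Lambda-\Lambda_D$, and for $1\leq r,r'\leq2N$ let
$$ V_{r,r'}(a):=\sum_{q\in I_r\cap I_{r'}}b(qr+a)b(qr'+a). $$

\begin{lemma}\label{lem:lower}
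Uniformly for $0<|a|\leq Q/10$, we have
\begin{align}
M_2(x,N;a)&\geq\Sigma(a)\log\frac D{D_0}+O(x), \label{eq:low1} \\
M_2(x,N;a)&\geq\Sigma(a)\log\frac x{D_0}-\ssum{r,r'\leq2N\\ r\neq r'}|V_{r,r'}(a)|+O(x). \label{eq:low2}
\end{align}
\end{lemma}

\begin{proof}
For $Q<q\leq2Q$ and an arithmetic function $f$, put
$$ \Psi_f(q):=\ssum{r\in\cR\\ q\in I_r}f(qr+a), \qquad X(q):=\1_{(q,a)=1}\frac x{\vphi(q)}. $$
The functions $\Psi_\Lambda(q)$ and $\1_{(q,a)=1}\psi^*(x;q,a)$ differ only through powers of primes dividing $a$. By the divisor bound, the sum over $q$ of their absolute difference is $O(x^{o(1)})$. Hence, for real $f$,
$$ M_2(x,N;a)=\sum_q(\Psi_\Lambda-X)^2+O(x)\geq\sum_q\big(2(\Psi_\Lambda-X)\Psi_f-\Psi_f^2\big)+O(x). $$
We take $f=\Lambda_{D'}-\Lambda_{D_0}$ with $D'\in\{D,\infty\}$. By Lemma~\ref{lem:corr}(ii) and partial summation, $\sum_qX\Psi_f\ll N^2\cE_1\ll x$. Therefore
\begin{equation}\label{eq:bessel}
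M_2(x,N;a)\geq\sum_{r,r'\in\cR}\ \sum_{q\in I_r\cap I_{r'}}(2\Lambda-f)(qr+a)\,f(qr'+a)+O(x).
\end{equation}

First let $D'=D$. For $r\neq r'$, the main terms given by Lemma~\ref{lem:corr}(i) cancel, and the inner sum is $O(\cE_1)$. At all primes $p>D$, the function $f$ takes the same value $\log(D/D_0)+O(1)$. By~\eqref{eq:AP} with $k=1$ and Lemma~\ref{lem:corr}(iii), the inner sum for $r=r'$ is at least
$$ \Big(\log\frac D{D_0}+O(1)\Big)\frac r{\vphi(r)}|I_r|+O(\cE_1). $$
This proves~\eqref{eq:low1}.

Now let $D'=\infty$. For $r\neq r'$, Lemma~\ref{lem:corr}(i) shows that both the inner sum in~\eqref{eq:bessel} and $V_{r,r'}(a)$ are equal to
$$ \sum_{q\in I_r\cap I_{r'}}\Lambda(qr+a)\Lambda(qr'+a)-\mathfrak S\,|I_r\cap I_{r'}|+O(\cE_1). $$
For $r=r'$, we use $(2\Lambda-f)f=\Lambda^2-\Lambda_{D_0}^2$ and $qr+a\geq Qr/2$. The inner sum is then at least
$$ \Big(\log\frac x{D_0}-\log\frac{2N}r+O(1)\Big)\frac r{\vphi(r)}|I_r|+O(\cE_1). $$
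Since $\sum_{r\leq2N}\frac r{\vphi(r)}\log(2N/r)\ll N$, we obtain~\eqref{eq:low2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indiv}(i)]
We have $\log(D/D_0)=(\frac12-2\eps)\cL-3\log N$. For $N$ large, \eqref{eq:low1} and~\eqref{eq:Sigma} give the claimed inequality with $3\eps$ in place of $\eps$. If $D_0>D$, that inequality is trivial, since its right-hand side is negative.
\end{proof}

\subsection{The remainder on average over the residue class}

From now on $N\leq x^{1/15}$, so that $D_0\leq D$. We write $\e(\alpha):=\e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to $\Z$. For an interval $J\subset[Q/2,x]$, put $S_J(\alpha):=\sum_{n\in J}b(n)\e(n\alpha)$.

\begin{lemma}\label{lem:local}
Let $m\leq D$ and $K$ be positive integers with $Km\leq Q/4$. Then
$$ \int_{\substack{\alpha\in\R/\Z\\ \|m\alpha\|\leq1/(2K)}}|S_J(\alpha)|^2\dd\alpha\ll\frac{x\cL^{O(1)}}K+Km\,x^{o(1)}. $$
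\end{lemma}

\begin{proof}
On the domain of integration, $|\sum_{0\leq l<K}\e(lm\alpha)|\gg K$. By Parseval's identity, the integral is
$$ \ll K^{-2}\sum_{n\in\Z}\Big|\sum_{0\leq l<K}(b\1_J)(n+lm)\Big|^2. $$
There are $O(Km)$ values of $n$ for which the progression meets $J$ without being contained in it. They contribute $O(Km\,x^{o(1)})$. For the progressions contained in $J$, we write $b=(\Lambda-P_m)-(\Lambda_D-P_m)$. It suffices to show that each part contributes $O(Kx\cL^{O(1)})$ to the sum over $n$.

For the first part, we use Prachar's theorem~\cite{Pr}: under GRH, for $m\leq H\leq Y$,
$$ \ssum{c\bmod m\\ (c,m)=1}\int_Y^{2Y}\Big|\psi(y+H;m,c)-\psi(y;m,c)-\frac H{\vphi(m)}\Big|^2\dd y\ll HY(\log 2Y)^{O(1)}. $$
Take $H=Km$. If $(n,m)=1$, then $\sum_{l<K}(\Lambda-P_m)(n+lm)$ equals the expression inside the absolute value, for $c\equiv n\bmod m$ and every $y\in[n-m,n)$. Summing over dyadic $Y\in[Q/4,x]$, these $n$ contribute $O((H/m)x\cL^{O(1)})$. If $(n,m)>1$, only powers of primes dividing $m$ appear, and these $n$ contribute $O(K\cL^4)$.

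For the second part, since $m\leq D$, we have
$$ (\Lambda_D-P_m)(n)=\ssum{d\leq D\\ d\nmid m}\frac{\mu(d)}{\vphi(d)}\ssum{j\bmod d\\ (j,d)=1}\e(jn/d). $$
Here $mj/d$ is never an integer. If $d_1=d/(d,m)$, then as $j$ varies it takes each nonzero multiple of $1/d_1$ modulo $1$ at most $d/d_1$ times. Since $D^2\leq x$, the dual form of the large sieve bounds the contribution by
$$ \ll x\ssum{d\leq D\\ d\nmid m}\frac1{\vphi(d)^2}\ssum{j\bmod d\\ (j,d)=1}\min\Big(K,\frac1{\|mj/d\|}\Big)^2\ll xK\sum_{d\leq D}\frac d{\vphi(d)^2}\ll xK\cL. $$
This completes the proof.
\end{proof}

\begin{lemma}\label{lem:V}
If $B$ is large enough and $N^9\cL^B\leq A\leq Q/10$, then for distinct $r,r'\leq2N$,
$$ \sum_{1\leq a\leq A}|V_{r,r'}(a)|\ll AxN^{-2}. $$
\end{lemma}

\begin{proof}
Let $K:=\lceil N^4\cL^{B/3}\rceil$ and $A_1:=32NK^2$. For large $x$ we have
\begin{equation}\label{eq:sizes}
A_1\leq A, \qquad 8NK\leq D, \qquad 8NK^2\leq Q/4, \qquad NK^3\leq x^{9/10}.
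\end{equation}
We cover $[1,A]$ by $O(A/A_1)$ intervals $(a_1,a_1+A_1]$ with $0\leq a_1<A$, and treat each one separately. Put
$$ J:=(Qr+a_1,2Qr+a_1]\cap[1,x], \qquad J':=[Q/2,x]. $$
For $a\leq A$ in the chosen interval,
$$ V_{r,r'}(a)=\widetilde V(a)+O(A_1x^{o(1)}), \qquad \widetilde V(a):=\sum_{q\in\Z}(b\1_J)(qr+a)\,(b\1_{J'})(qr'+a). $$
The error is acceptable, since $N^2A_1\ll x^{11/15+o(1)}$.

Let $\mathcal G:=\{(\alpha,\alpha')\in(\R/\Z)^2:\ r\alpha+r'\alpha'=0\}$. This is the annihilator of the subgroup $\Z(r,r')$ of $\Z^2$. With respect to its Haar probability measure, we therefore have
$$ \widetilde V(a)=\int_{\mathcal G}S_J(\alpha)S_{J'}(\alpha')\e(-a(\alpha+\alpha')). $$
Thus $\widetilde V(a)$ is the $a$-th Fourier coefficient of the complex measure $\eta$ on $\R/\Z$ obtained by pushing $S_J(\alpha)S_{J'}(\alpha')$ forward under $(\alpha,\alpha')\mapsto\alpha+\alpha'$. Both coordinates are uniformly distributed on $\R/\Z$. By the Cauchy--Schwarz inequality, the total variation $|\eta|$ has mass $O(x\cL^{O(1)})$.

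We next bound $|\eta|$ on the arc $\|\alpha+\alpha'-\theta\|\leq1/A_1$. On $\mathcal G$ we have $r'(\alpha+\alpha')=(r'-r)\alpha$. By Dirichlet's theorem, there is $1\leq k\leq4K$ with $\|kr'\theta\|\leq1/(4K)$. With $m:=k|r'-r|\leq8NK$, we get on this arc
$$ \|m\alpha\|\leq\frac{8NK}{A_1}+\frac1{4K}=\frac1{2K}. $$
In the same way, $\|m'\alpha'\|\leq1/(2K)$ for some $m'\leq8NK$ depending only on $\theta$, $r$ and $r'$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:local} and~\eqref{eq:sizes}, the arc has $|\eta|$-measure $O(x\cL^{O(1)}/K)$.

Majorizing the interval of summation by a triangular weight, we deduce that
$$ \sum_{a_1<a\leq a_1+A_1}|\widetilde V(a)|^2\ll\iint\frac{A_1\dd|\eta|(\theta)\dd|\eta|(\theta')}{1+A_1^2\|\theta-\theta'\|^2}\ll\frac{A_1x^2\cL^{O(1)}}K. $$
The exponent of $\cL$ does not depend on $B$. For $B$ large enough the right-hand side is $O(A_1x^2N^{-4})$, and the lemma follows by the Cauchy--Schwarz inequality.
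\end{proof}

\subsection{Almost all residue classes}

\begin{proof}[Proof of Theorem~\ref{thm:indiv}(ii)]
Put $\delta(a):=M_2(x,N;a)-\kappa(a)(\log2)x\log Q$. We have $\log(x/D_0)=\log Q-\eps\cL$. By~\eqref{eq:low2}, \eqref{eq:Sigma} and Lemma~\ref{lem:V},
$$ \sum_{1\leq a\leq A}\max(0,-\delta(a))\leq\eps\kappa Ax\cL+O\Big(Ax+Ax\cL^2\frac{\log N}N\Big). $$
Since $N\geq\cL^2$, the error term is $o(Ax\cL)$. As $\eps$ is arbitrary, the left-hand side is $o(Ax\cL)$.

On the other hand, the function $\kappa(a)/\kappa$ is multiplicative with values in $[0,1]$, and equals $1+O(1/p)$ at the powers of $p$. The mean value of $\kappa(a)$ is therefore
$$ \prod_p\Big(\frac1p\Big(1-\frac1p\Big)+\Big(1-\frac1p\Big)\Big(1+\frac1{p(p-1)}\Big)\Big)=1. $$
For $B$ large enough, Theorem~\ref{thm:main} now gives $\sum_{1\leq a\leq A}\delta(a)=o(Ax\cL)$. Since $|\delta(a)|=\delta(a)+2\max(0,-\delta(a))$, the result follows.
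\end{proof}

\end{document}
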